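\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Dfd}{\mathcal{D}_{\mathrm{fd}}(A)}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hQ}{\widehat{Q}}

\begin{document}

\title[Objects in the derived category of a graded gentle algebra]{A short proof of the classification of objects in the derived category of a graded gentle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Opper, Plamondon and Schroll showed that, over a finite-dimensional graded gentle algebra, the indecomposable objects with finite-dimensional cohomology in the derived category correspond to graded curves with local systems on a marked surface. We give a short self-contained proof, for any field and any grading. The antipaths of the algebra define a spectral sequence on the cohomology of a dg module. This spectral sequence is a finite system of flags, which an elementary induction splits into curves. The splitting then lifts to a quasi-isomorphism from a sum of string and band complexes. The same argument recovers the theorem of Booth, Goodbody and Opper that the simple modules generate the category.
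\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

There are few algebras for which all objects of the derived category can be listed, and gentle algebras are among them. In the ungraded case the list consists of string and band complexes. It was obtained by reduction to matrix problems in \cite{BM}, see also \cite{BD}, and by functorial filtrations in \cite{Ben}. In the graded case, perfect objects were classified in \cite{HKK} for homologically smooth algebras, which describe partially wrapped Fukaya categories of surfaces; see also \cite{QZZ}. Related classifications in Floer theory are proved by an arrow-sliding algorithm \cite{HRW,KWZ}. We refer to \cite{Sch26} for a survey.

Let $A$ be any finite-dimensional graded gentle algebra, and let $\Dfd$ be the derived category of dg $A$-modules with finite-dimensional total cohomology. The main theorem of Opper, Plamondon and Schroll \cite[Theorems 2.13 and C.1]{OPS} states that the indecomposable objects of $\Dfd$ are the string and band complexes, and that these are parametrised by graded curves on a surface $S_A$. We reprove this theorem in full (Theorem~\ref{thm:main}). The descriptions of morphisms, cones and Auslander--Reiten triangles in \cite{OPS} are separate results, which we neither use nor treat.

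The idea is the following. Along a chain of relations, the arrows of $A$ act on a dg module $M$ as a second differential. The resulting spectral sequence puts two flags on each space $H^n(Me_i)$, and its differentials identify the layers of these flags in pairs. This datum $\Phi(M)$ is finite-dimensional, even if $M$ is not perfect, and it splits uniquely into curves with local systems. The zigzags which compute the differentials satisfy the same equations as the generators of a string or band complex. So the splitting of $\Phi(M)$ tells us how to write down a quasi-isomorphism from a sum of such complexes to $M$.

Section~\ref{sec:curves} recalls the surface and encodes curves as walks. Section~\ref{sec:objects} states and proves the theorem. The linear algebra of flags is in Appendix~\ref{app}.

\subsection*{Comparison with earlier work}
To our knowledge, the only earlier proof in this generality is the one in \cite{OPS}. It starts from the classification of \cite{HKK} for a smooth Koszul dual algebra and transports it along a completion functor which, in general, is neither full nor faithful. This requires a basis of the morphism spaces, Efimov's formal completions \cite{Ef}, the computation of two cosingularity categories, and a separate proof that infinite strings are indecomposable. It classifies the objects of the thick subcategory $\cT$ generated by the simple modules, and the equality $\cT=\Dfd$ is then imported from \cite{BGO}. None of these steps occurs here, and the equality $\cT=\Dfd$ is a by-product.

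Several of our ingredients are known. What we call representations of train tracks are essentially the representations of nets of \cite{HKK}. Their classification is proved there and goes back in substance to \cite{GP}; the train track language is borrowed from \cite{HRW}. Our proof of it, by passing to the layers of the flags, adapts a reduction from the theory of $F$-zips \cite{MW,PWZ}, which has its origin in work of B\'edard and Lusztig. The zigzag description of a spectral sequence is classical \cite[\S14]{BT}. The quiver $\hQ$ below is a one-sided version of the blossoming quiver of \cite{PPP}, and the cohomology of ungraded string and band complexes was computed in \cite{CPS}. What we believe to be new is the use of $\Phi$ in place of the Koszul duality of \cite{OPS}, together with the lifting argument of Proposition~\ref{prop:lift}.

\subsection*{Remarks on logical structure}
No result from the works just cited is used in the proofs. We take three standard facts for granted: two dg modules are isomorphic in the derived category exactly when they are linked by quasi-isomorphisms; homotopy classes in a graph have unique reduced representatives; and two flags in a finite-dimensional vector space admit a common splitting. Appendix~\ref{app} depends only on the definitions in Section~\ref{ssec:tracks}.

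\section*{Conventions}
The base field $K$ is arbitrary, and paths are read from left to right. We work with right dg modules, so that $d(ma)=(dm)a$, and we write $M_i=Me_i$. The statements for left modules in \cite{OPS} follow by passing to the opposite algebra, which is again graded gentle.

\section{Curves on the surface of a graded gentle algebra}\label{sec:curves}

In this section we set up the notions needed to state the theorem.

\subsection{The completed quiver}
Let $A=KQ/I$ be a finite-dimensional \emph{graded gentle algebra}. Thus $Q$ is a finite quiver whose arrows have degrees $|a|\in\bZ$, at most two arrows start and at most two arrows end at each vertex, and $I$ is generated by paths of length two. Moreover, for every arrow $a$, each of the conditions $ab\in I$, $ab\notin I$, $ba\in I$, $ba\notin I$ holds for at most one composable arrow $b$.

Add arrows to $Q$ until exactly two arrows start at every vertex of $Q$. Each new arrow ends at a new vertex of its own, called a \emph{leaf}, and acts as zero on all modules. Call the resulting quiver $\hQ$. For $a\in Q_1$, name the two arrows of $\hQ$ starting at $t(a)$ as $a'$ and $a^+$, in such a way that $a\mapsto a'$ and $a\mapsto a^+$ are injective and
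\[
ab\in I\iff b=a'\qquad\text{for all } b\in Q_1 \text{ with } s(b)=t(a).
\]
If an arrow of $Q$ starts at $t(a)$, this rule fixes the names, and gentleness gives injectivity. At the other vertices we make a choice.

An \emph{antipath} is a non-trivial path $aa'a''\cdots$ in $\hQ$. The longest antipath beginning with $a$ is the \emph{tail} of $a$. Either it ends at a leaf, or it runs forever around a cycle of the map $a\mapsto a'$, called a \emph{cycle of relations}.

\subsection{The surface and its curves}
Since $A$ is finite-dimensional, the map $a\mapsto a^+$ has no cycles. So the arrows of $\hQ$ are partitioned into maximal chains $a_1\cdots a_m$ with $a_{k+1}=a_k^+$, one ending at each leaf. For each chain take an oriented polygon with consecutive sides
\[
\ell(a_1),\ \beta(a_1),\ \dots,\ \ell(a_m),\ \beta(a_m),
\]
and mark a point on $\beta(a_m)$. Whenever $a\neq b$ have the same source, glue $\ell(a)$ to $\ell(b)$ compatibly with the orientations of the polygons. The result is the marked surface $S_A$ of \cite{OPS}, which thickens the ribbon graph of \cite{Sch15}. The glued sides are the \emph{laminates}. Along the boundary, $\beta(a)$ is followed by $\beta(a')$ for $a\in Q_1$. Hence the unmarked boundary components correspond to the cycles of relations, and are oriented by them.

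Each end of an \emph{arc} is either a marked point or a spiral towards an unmarked boundary component, following its orientation. Arcs are unoriented, non-contractible and taken up to homotopy, with unmarked components treated as punctures. A closed curve is \emph{exceptional} if it is homotopic to an unmarked boundary component. From now on, \emph{closed curves} are unoriented, non-contractible, primitive, non-exceptional and taken up to free homotopy. A \emph{curve} is an arc or a closed curve.

\begin{lemma}\label{lem:walks}
Arcs are in bijection with the non-trivial reduced walks in $\hQ$, up to reversal, which in each direction either stop at a leaf or continue as an infinite tail pointing outwards. Closed curves are in bijection with the primitive cyclically reduced closed walks other than the cycles of relations, up to reversal and rotation.
\end{lemma}

\begin{proof}
Place the vertices of $Q$ at the midpoints of the laminates and the leaves at the marked points, and draw each chain as a simple path in its polygon. The polygon deformation retracts onto this path in such a way that the laminates shrink to their midpoints. So $S_A$ deformation retracts onto $\hQ$, and the unmarked components go to the cycles of relations. This settles finite arcs and closed curves.

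In the universal cover of $\hQ$, a spiralling end becomes the forward end of a lifted cycle of relations. Distinct lifted cycles share no arrow, so they have distinct forward ends. It remains to note that, in a tree, any two distinct leaves or ends are joined by a unique reduced walk.
\end{proof}

\subsection{Graded curves and local systems}
We view a curve $\gamma$ as a quiver in the shape of a line or a circle, labelled by the vertices and arrows of its walk. Its vertices other than leaves are its \emph{points}. A point $x$ is of one of four types:
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\cdot\leftarrow x\rightarrow\cdot &
y\xrightarrow{a}x\xleftarrow{b}\tilde y &
y\xrightarrow{a}x\xrightarrow{a^+}\cdot &
y\xrightarrow{a}x\xrightarrow{a'}\cdot\\[2pt]
\textit{source}&\textit{sink}&\textit{plain point}&\textit{relation point.}
\end{array}
\]
We will cut $\gamma$ in two ways.
\begin{itemize}
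\item The points which are not plain are the \emph{crossings}. At these $\gamma$ crosses a laminate, whereas at a plain point it only touches one. Cutting at the crossings gives paths called \emph{letters}. The letters which do not end at a leaf form the homotopy string or band of $\gamma$.
\item The points which are not relation points are the \emph{nodes}. Cutting at the nodes gives antipaths called \emph{segments}. The two outer segments of an arc are tails. Every other segment runs from a node to a node.
\end{itemize}
A curve has finitely many nodes. It has at least one, because an arc points outwards at both ends and so has a source, while a closed curve is not a cycle of relations.

A \emph{grading} of $\gamma$ is an integer-valued function $f$ on its points such that, for every arrow $a\colon y\to x$ between points,
\[
f(x)=\begin{cases}f(y)+|a|&\text{if $x$ is plain,}\\ f(y)+|a|-1&\text{otherwise.}\end{cases}
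\]
Equivalently, it is a function on the crossings which increases by $|p|-1$ along each letter $p$ between crossings. Up to a sign convention, this is the definition in \cite{OPS}. We omit $f$ from the notation for a graded curve.

A \emph{local system} $L$ on $\gamma$ consists of finite-dimensional vector spaces $L_x$ at the points and isomorphisms along the arrows between them. We suppress these isomorphisms in formulas. On an arc, $L$ amounts to a vector space. On a closed curve with a chosen orientation, it amounts to a finite-dimensional $K[X,X^{-1}]$-module.

\section{Indecomposable objects in the derived category}\label{sec:objects}

\subsection{String and band complexes}
We write $e_x$ and $M_x$ for $e_i$ and $M_i$ when the point $x$ is labelled by $i$.

\begin{definition}
Let $\gamma$ be a graded curve with a local system $L$. As a graded module,
\[
P(\gamma,L)=\bigoplus_{x\text{ a crossing}}L_x\otimes e_xA,
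\]
with $L_x$ in degree $f(x)$. For a crossing $x$, let $g_x\colon L_x\to P(\gamma,L)$ be the inclusion of the generators. In the notation of the four pictures above, the differential and the maps $g_x$ at the plain points are defined by
\begin{equation}\label{eq:P}
\begin{aligned}
dg_x&=0 &&\text{(source)}, &\qquad dg_x&=g_ya-g_{\tilde y}b &&\text{(sink)},\\
g_x&=g_ya &&\text{(plain point)}, & dg_x&=g_ya &&\text{(relation point)}.
\end{aligned}
\end{equation}
\end{definition}

Every letter starts at a source or a relation point. Since $aa'=0$, it follows that $g_yc$ takes values in cocycles for every arrow $c$ of $\gamma$ starting at $y$. Hence $d^2=0$. A morphism of dg modules $P(\gamma,L)\to M$ is the same thing as a family of linear maps $g_x\colon L_x\to M_x^{f(x)}$, indexed by all points, which satisfies \eqref{eq:P}.

The components of the differential are the letters of $\gamma$. So these are the string and band complexes of \cite{BM} and \cite[Definition 2.4]{OPS}. Our minus signs can be removed by rescaling generators, at the cost of a sign in the parameter of a band.

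\subsection{Statement of the theorem}

\begin{theorem}\label{thm:main}
Let $A$ be a finite-dimensional graded gentle algebra over any field.
\begin{enumerate}
\item The dg modules $P(\gamma,L)$ lie in $\Dfd$. Every object of $\Dfd$ is isomorphic to a finite sum $\bigoplus_\gamma P(\gamma,L_\gamma)$ over distinct graded curves, and the local systems $L_\gamma$ are unique up to isomorphism.
\item Through $P$, the isomorphism classes of indecomposable objects of $\Dfd$ are in bijection with the graded arcs, finite or infinite, together with the pairs formed by a graded closed curve and an isomorphism class of indecomposable finite-dimensional $K[X,X^{-1}]$-modules.
\item Every object of $\Dfd$ is isomorphic to a finite-dimensional dg module, and $\Dfd$ equals the thick subcategory $\cT$ generated by the simple modules.
\end{enumerate}
\end{theorem}

That $X$ acts invertibly and that closed curves are primitive is left implicit in the statement of \cite[Theorem 2.13]{OPS}.

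\subsection{The cohomology of string and band complexes}
Let $P=P(\gamma,L)$. For a node $x$, define $z_x\colon L_x\to H(P)$ by $z_x=[g_x]$ if $x$ is a source or a plain point, and by $z_x=[g_ya]=[g_{\tilde y}b]$ if $x$ is a sink. Its degree $n(x)$ is $f(x)$ in the first case and $f(x)+1$ in the second.

\begin{lemma}\label{lem:cohomology}
The maps $z_x$ form an isomorphism $z\colon\bigoplus_{x\text{ a node}}L_x\to H(P)$. Moreover, $P$ is quasi-isomorphic to a finite-dimensional quotient of itself.
\end{lemma}

\begin{proof}
Let $x$ be a crossing, and let $c$ be one of the two arrows of $\hQ$ starting at its label. Exactly one of the following holds: a letter starts at $x$ with $c$, or a letter ends at $x$ with an arrow $a$ such that $a^+=c$. Sort the paths in $e_xA$ by their first arrow. We find that $P$ is the direct sum of the images of the following injective maps:
\begin{enumerate}
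\item[(i)] $g_x$, for each crossing $x$;
\item[(ii)] $g_yq$, for each letter $p$ starting at $y$ and each non-trivial initial subpath $q$ of $p$ which does not end at a leaf;
\item[(iii)] $g_ypr$ and $g_xr$, for each letter $p$ from $y$ to a crossing $x$ and each non-trivial path $r$ with $pr\neq0$ in $A$.
\end{enumerate}
In (iii) we have $d(g_xr)=\pm g_ypr$. Indeed, at a sink the other term vanishes because $a^+=b'$ and $b^+=a'$. So the summands (iii) span an acyclic dg submodule $N$.

The maps (ii) are exactly the maps $g_ya$ for the arrows $a\colon y\to x$ between points of $\gamma$. Grouping them by their endpoint $x$, we see that the complex $P/N$ has one direct summand for each point $x$. This summand is $L_x$ at a source or a plain point, $L_x\xrightarrow{(1,-1)}L_x\oplus L_x$ at a sink, and $L_x\xrightarrow{1}L_x$ at a relation point. This proves the first claim. The summands at the relation points of the infinite outer segments span an acyclic dg submodule of $P/N$ of finite codimension, which proves the second.
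\end{proof}

\subsection{Train tracks and their representations}\label{ssec:tracks}
A \emph{flag} on a finite-dimensional space $V$, indexed by a totally ordered set, is an increasing family of subspaces $V_{\le u}$ with $\sum_u\dim\gr_uV=\dim V$. Here $V_{<u}=\sum_{v<u}V_{\le v}$ and $\gr_uV=V_{\le u}/V_{<u}$.

\begin{definition}
A \emph{train track} $T$ has a set of \emph{switches}. Each switch has two \emph{sides}, and each side carries a totally ordered set of \emph{slots}. Some slots are matched in disjoint pairs $\{u,u^*\}$ with $u\ne u^*$, called \emph{branches}. The other slots are \emph{stops}. Two slots are \emph{opposite} if they lie on different sides of the same switch.

A \emph{representation} $V$ of $T$ consists of finite-dimensional spaces $V_e$ at the switches, almost all zero, a flag on $V_e$ indexed by the slots of each side of $e$, and an isomorphism $\gr_uV\cong\gr_{u^*}V$ for each branch. A morphism is a family of linear maps which preserves the flags and commutes with these isomorphisms.
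\end{definition}

A \emph{passage} is a pair of opposite slots. A \emph{route} is a non-empty finite sequence of passages $(u_k,v_k)$ with $u_{k+1}=v_k^*$, which either begins and ends with a stop, or is cyclic and not a proper power. Routes are taken up to reversal and rotation. They have no symmetries, since a reflection would force $u_k=v_k$ or $v_k=v_k^*$.

A local system $L$ on a route $\rho$ has a finite-dimensional space $L_k$ for each passage and isomorphisms between consecutive ones. It defines a representation $V(\rho,L)$. The space at $e$ is the sum of the $L_k$ over the passages at $e$, the summand $L_k$ enters the two flags at $u_k$ and $v_k$, and the branch isomorphisms are those of $L$. The following is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:tracks}
Every representation of a train track is isomorphic to a finite sum $\bigoplus_\rho V(\rho,L_\rho)$ over distinct routes, and the $L_\rho$ are unique up to isomorphism.
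\end{proposition}

\subsection{The train track of a graded gentle algebra}
The train track $T_A$ has a switch $(i,n)$ for each $i\in Q_0$ and $n\in\bZ$. Its sides are the pairs $(a,n)$, where $a$ is one of the two arrows of $\hQ$ starting at $i$. Slots are labelled and ordered by rational numbers. Each side has one stop, labelled $0$. For each antipath $\theta=a_1\cdots a_r$ in $Q$ and each $n$, there is a branch joining
\begin{equation}\label{eq:branch}
\text{a slot }\tfrac1r\text{ on }(a_1,n)\qquad\text{to}\qquad\text{a slot }{-\tfrac1r}\text{ on }(a_r',\,n+|\theta|-r+1).
\end{equation}
Since $a\mapsto a'$ is injective, no label occurs twice on a side.

\begin{lemma}\label{lem:routes}
Graded curves are in bijection with routes of $T_A$. A node $x$ labelled by $i$ corresponds to a passage at the switch $(i,n(x))$.
\end{lemma}

\begin{proof}
Cut a graded curve at its nodes. Along a segment $\theta$ of length $r$ between two nodes, $n$ increases by $|\theta|-r+1$, so this segment is a branch. An outer segment is the tail of an arrow $a$, and we represent it by the stop on the side of $a$.

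Two antipaths meeting at a vertex form a reduced walk with a node there exactly when they use different sides. Indeed, if both leave, by $a$ and $b$, the condition is $a\ne b$. If both arrive, by $a$ and $b$, it is $a'\neq b'$. If one arrives by $a$ and the other leaves by $b$, it is $a'\ne b$. So cutting and concatenating are mutually inverse, and $n$ determines $f$. Finally, if the closed walk under a cyclic sequence of passages is a power $w^k$, then $n$ changes by zero along $w^k$, hence along $w$. The sequence of passages is then a $k$-th power too, so the two notions of primitivity agree.
\end{proof}

Local systems on a curve and on its route correspond by composing the isomorphisms along each segment. We may therefore write $V(\gamma,L)$.

\begin{lemma}\label{lem:bijective}
A bijective morphism between representations of $T_A$ is an isomorphism.
\end{lemma}

\begin{proof}
For a side $h$ and a real number $t$, let $V^h_{\le t}$ be the sum of the $V_{\le u}$ over the slots $u\le t$ of $h$, and define $V^h_{<t}$ similarly. Branches match the label $u$ with $-u$, and stops have label $0$. Therefore
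\[
\sum_h\bigl(\dim V^h_{\le t}+\dim V^h_{<-t}\bigr)=2\sum_e\dim V_e .
\]
An injective morphism can only increase each term on the left, so a bijective one preserves them all. It therefore maps each flag onto the corresponding flag.
\end{proof}

\subsection{The spectral sequence of a dg module}
Let $M$ be a dg module with finite-dimensional cohomology, and put $\widetilde M=\bigoplus_{a\in\hQ_1}M_{s(a)}$. Let $\delta$ send an element $m$ of the summand $a$ to the element $ma$ of the summand $a'$, and to zero if $a\notin Q_1$. Then $\delta^2=0$ and $d\delta=\delta d$. The space $\widetilde M$ is graded by the sides of $T_A$. So is the finite-dimensional space $E=H(\widetilde M,d)$, whose component at $(a,n)$ is $H^n(M_{s(a)})$.

A \emph{zigzag} is a finite or infinite sequence $(m_1,m_2,\dots)$ in $\widetilde M$ with
\[
dm_1=0,\qquad dm_{k+1}=\delta m_k .
\]
Each $\delta m_k$ is then a cocycle. We say that a zigzag of length $r$ \emph{leads from $[m_1]$ to $[\delta m_r]$}. For any $w\in\widetilde M$, the move
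\begin{equation}\label{eq:move}
(m_k,\,m_{k+1})\longmapsto(m_k+dw,\ m_{k+1}+\delta w)
\end{equation}
gives another zigzag between the same classes. If $k=r$, only $m_r$ is changed.

Let $Z_r$ and $B_r$ be the spaces of classes from which, respectively to which, a zigzag of length $r$ leads. Put $B_0=0$ and $Z_\infty=\bigcap_rZ_r$. Zigzags can be truncated or prefixed by $0$, and $(\delta m_r,0,0,\dots)$ is a zigzag. Hence
\[
0=B_0\subseteq B_1\subseteq B_2\subseteq\cdots\subseteq Z_\infty\subseteq\cdots\subseteq Z_2\subseteq Z_1=E .
\]
Among zigzags of length $r$, those leading to $0$ are those which can be prolonged, so their initial classes form $Z_{r+1}$. Those leading from $0$ can be moved to have $m_1=0$, so their final classes form $B_{r-1}$. We obtain an isomorphism
\[
d_r\colon Z_r/Z_{r+1}\longrightarrow B_r/B_{r-1},
\]
and a zigzag of length $r$ leads from $\xi\in Z_r$ to $\eta\in B_r$ exactly when $d_r\bar\xi=\bar\eta$.

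Each of $d$ and $\delta$ sends distinct homogeneous components to distinct components. So the zigzag equations split according to the grading by sides, all the spaces above are graded, and zigzags between homogeneous classes may be taken homogeneous. The map $d_r$ connects the pairs of sides listed in \eqref{eq:branch}. As it is bijective, the remaining components of its source and target vanish.

\begin{definition}
The representation $\Phi(M)$ of $T_A$ has the space $H^n(M_i)$ at the switch $(i,n)$. On each side, the members of the flag at the slots $-\frac1r$, $0$ and $\frac1r$ are the components of $B_r$, $Z_\infty$ and $Z_r$. The branch isomorphisms are the $d_r$.
\end{definition}

This is an additive functor on dg modules with finite-dimensional cohomology. By Lemma~\ref{lem:bijective}, it sends quasi-isomorphisms to isomorphisms.

\begin{lemma}\label{lem:infinite}
Every cocycle $m_1$ with $[m_1]\in Z_\infty$ begins an infinite zigzag.
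\end{lemma}

\begin{proof}
Call a finite zigzag \emph{long} if it can be prolonged to every greater finite length. By \eqref{eq:move}, $(m_1)$ is long. Suppose that $(m_1,\dots,m_k)$ is long. For $j>k$, let $W_j$ be the set of terms $m_{k+1}$ of its prolongations to length $j$. The $W_j$ form a decreasing sequence of non-empty affine subspaces of one coset of the cocycles, and by \eqref{eq:move} they are stable under adding coboundaries. As $\dim E<\infty$, the sequence stabilises. Any $m_{k+1}\in\bigcap_jW_j$ gives a long zigzag of length $k+1$, and we continue.
\end{proof}

\subsection{Proof of the theorem}
Unwinding the definitions, a morphism $\zeta\colon V(\gamma,L)\to\Phi(M)$ is a family of linear maps $\zeta_x\colon L_x\to H^{n(x)}(M_x)$, indexed by the nodes, which satisfies one condition for each segment. The classes are read on the sides used by that segment.
\begin{enumerate}
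\item[(a)] For a segment of length $r$ from a node $y$ to a node $x$, and each $l\in L_y\cong L_x$, some zigzag of length $r$ leads from $\zeta_y(l)$ to $\zeta_x(l)$.
\item[(b)] For an outer segment starting at $y$, the image of $\zeta_y$ lies in $Z_\infty$.
\end{enumerate}

\begin{proposition}\label{prop:lift}
Let $\gamma$ be a graded curve with a local system $L$.
\begin{enumerate}
\item The map $z$ is an isomorphism $V(\gamma,L)\to\Phi(P(\gamma,L))$.
\item Every morphism $\zeta\colon V(\gamma,L)\to\Phi(M)$ equals $\Phi(g)\circ z$ for some morphism of dg modules $g\colon P(\gamma,L)\to M$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By \eqref{eq:P}, the maps $g$ at the initial node and at the relation points of a segment form a zigzag. If the segment ends at a leaf, this zigzag can be continued by zeros. So $z$ satisfies (a) and (b). Now apply Lemmas~\ref{lem:cohomology} and~\ref{lem:bijective}.

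(2) We solve \eqref{eq:P} in $M$ by following the arrows of $\gamma$, making all choices on bases of the spaces $L_x$. Consider a segment starting at a node $y$, and suppose that $g_y$ is a lift of $\zeta_y$ to cocycles. By (a) and \eqref{eq:move}, or by (b) and Lemma~\ref{lem:infinite}, there is a zigzag as in (a), or an infinite one, which begins with $g_y$ itself. Its terms define $g$ at the relation points of the segment, and \eqref{eq:P} holds there. If the segment ends at a node $x$, its last arrow delivers a lift of $\zeta_x$. If $x$ is plain, we take this lift as $g_x$ and go on to the next segment.

Suppose that $\gamma$ has a source. Then every segment is reached from a source in exactly one way by following arrows. Choose any lifts at the sources and proceed as above. At a sink $x$, two lifts $g_ya$ and $g_{\tilde y}b$ of $\zeta_x$ arrive. Their difference is a coboundary, and we choose $g_x$ to be a primitive of it.

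Otherwise $\gamma$ is an oriented cycle. It has a node, and it has a relation point because $A$ is finite-dimensional. So it contains $y\xrightarrow{a}x\xrightarrow{a'}\cdot$ with $y$ plain. Start with any lift $g_y$ and go once around the cycle. We return with another lift $g_y+dw$ of $\zeta_y$. Replace $(g_y,g_x)$ by $(g_y+dw,\ g_x+wa)$. The equation at $x$ still holds, and $g_xa'$ is unchanged since $aa'=0$. So the lift with which we return is unchanged, and \eqref{eq:P} now holds at $y$ too.

In both cases $\Phi(g)\circ z=\zeta$ by construction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Lemma~\ref{lem:cohomology}, $P(\gamma,L)$ lies in $\Dfd$. Let $M\in\Dfd$. Proposition~\ref{prop:tracks} and Lemma~\ref{lem:routes} give an isomorphism $\bigoplus_\gamma V(\gamma,L_\gamma)\to\Phi(M)$. By Proposition~\ref{prop:lift}, it is induced by a morphism $\bigoplus_\gamma P(\gamma,L_\gamma)\to M$, which is therefore a quasi-isomorphism. Conversely, any isomorphism $M\cong\bigoplus_\gamma P(\gamma,L_\gamma)$ in $\Dfd$ gives $\Phi(M)\cong\bigoplus_\gamma V(\gamma,L_\gamma)$. This determines the $L_\gamma$ by Proposition~\ref{prop:tracks}.

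(2) The construction $P$ is additive in $L$. So by (1), an object is indecomposable exactly when a single $L_\gamma$ is non-zero and this local system is indecomposable.

(3) The first claim follows from (1) and Lemma~\ref{lem:cohomology}. Let $J$ be the ideal generated by the arrows. A finite-dimensional dg module $M$ has the finite filtration by the dg submodules $MJ^k$. Its layers are finite-dimensional complexes over $A/J$, hence quasi-isomorphic to finite sums of shifted simple modules. Thus $\Dfd\subseteq\cT$, and the other inclusion is clear.
\end{proof}

\begin{example}
Let $A=K[a]/(a^2)$ with $|a|=1$. This is the smallest algebra for which the completion in \cite{OPS} is non-trivial. The quiver $\hQ$ consists of the loop $a=a'$ and an arrow $b=a^+$ to a leaf. For $r\geq1$, the arc $b^{-1}a^rb$ has two nodes, and the two cohomology classes of its complex are linked by $d_r$. The arc $b^{-1}aaa\cdots$ has one node, and its complex resolves the simple module. There are no other curves. The exceptional closed curve $a$ has no node, which reflects the fact that its band complex is acyclic.
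\end{example}

\appendix
\section{Classification of representations of train tracks}\label{app}

We prove Proposition~\ref{prop:tracks} for all train tracks at once. The idea is that the layers of a representation again carry two flags each.

Let $V$ be a representation of $T$, and let $u$ be a slot. The flag on the side opposite to $u$ induces a flag on $\gr_uV$, whose layer at $v$ is
\[
\gr_{u,v}V=\frac{V_{\le u}\cap V_{\le v}}{(V_{<u}\cap V_{\le v})+(V_{\le u}\cap V_{<v})}=\gr_{v,u}V .
\]
Define a train track $DT$ as follows. Its switches are the branches $\{u,u^*\}$ of $T$, with sides $u$ and $u^*$. The slots on the side $u$ are the symbols $[u,v]$ with $v$ opposite to $u$, ordered as the $v$ are. The slot $[u,v]$ is a stop if $v$ is one, and is matched with $[v,u]$ otherwise. The spaces $\gr_uV\cong\gr_{u^*}V$, their induced flags and the equalities $\gr_{u,v}V=\gr_{v,u}V$ form a representation $DV$ of $DT$. This defines an additive functor $D$.

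\begin{lemma}\label{lem:reduce}
Two representations $V$ and $W$ of $T$ are isomorphic if and only if $DV\cong DW$ and $\dim\gr_{u,v}V=\dim\gr_{u,v}W$ for all pairs of opposite stops $u,v$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Conversely, an isomorphism $DV\to DW$ consists of isomorphisms $\varphi_u\colon\gr_uV\to\gr_uW$ for the slots $u$ which are not stops. They commute with the branch isomorphisms. They also induce isomorphisms $\varphi_{uv}\colon\gr_{u,v}V\to\gr_{u,v}W$, and $\varphi_u$ and $\varphi_v$ induce the same one when both are defined. When $u$ and $v$ are both stops, choose any isomorphism $\varphi_{uv}$.

Fix a switch $e$, and let $u$ and $v$ run through its first and second side. Choose common splittings $V_e=\bigoplus V_{uv}$ and $W_e=\bigoplus W_{uv}$ of the two flags. They identify $\gr_uV$ with $\bigoplus_vV_{uv}$, $\gr_vV$ with $\bigoplus_uV_{uv}$ and $\gr_{u,v}V$ with $V_{uv}$, and likewise for $W$. For a stop $u$ put $\varphi_u=\bigoplus_v\varphi_{uv}$, and for a stop $v$ put $\varphi_v=\bigoplus_u\varphi_{uv}$. Define $\varphi\colon V_e\to W_e$ by
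\[
\varphi=\varphi_u+\varphi_v-\varphi_{uv}\qquad\text{on }V_{uv}.
\]
The map $\varphi_v-\varphi_{uv}$ sends $V_{uv}$ into $W_{<u}$. So $\varphi$ preserves the first flag and induces $\varphi_u$ on its layers. By symmetry, it preserves the second flag and induces $\varphi_v$. Being bijective on all layers, these maps $\varphi$ form an isomorphism $V\to W$.
\end{proof}

Call a route \emph{short} if it is a single passage between two stops. A passage of $DT$ has the form $([v,u],[v^*,\tilde v])$, so it is the same thing as two consecutive passages $(u,v),(v^*,\tilde v)$ of $T$. Consecutive passages of $DT$ overlap in one passage of $T$. Listing the pairs of consecutive passages therefore gives a bijection $\rho\mapsto D\rho$ from the routes of $T$ which are not short to the routes of $DT$. Local systems on $\rho$ and on $D\rho$ correspond, by identifying the two spaces at the ends of each traversed branch. The layer $\gr_uV(\rho,L)$ is the sum of the $L_k$ over the passages which use $u$. Hence
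\begin{equation}\label{eq:D}
DV(\rho,L)\cong\begin{cases}0&\text{if $\rho$ is short,}\\ V(D\rho,L)&\text{otherwise.}\end{cases}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:tracks}]
We use induction on $c(V)=\sum_e(\dim V_e)^2$. The dimensions of the layers on each side of $e$ add up to $\dim V_e$, so
\[
2c(DV)=\sum_{u\text{ not a stop}}(\dim\gr_uV)^2\ \le\ 2c(V).
\]

Suppose that equality holds. Then each side of each switch with $V_e\neq0$ has exactly one slot with a non-zero layer, and this slot is not a stop. These slots link up into cyclic routes which together visit each such switch once, and $V$ is just a local system on each of them. No other route can occur in a decomposition of $V$, since it would use a slot whose layer is zero. This gives existence and uniqueness.

Otherwise the proposition holds for $DV$ by induction. The only route with a passage between two stops $u,v$ is the short route $(u,v)$. So by Lemma~\ref{lem:reduce} and \eqref{eq:D}, we have $V\cong\bigoplus_\rho V(\rho,L_\rho)$ if and only if
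\[
DV\cong\bigoplus_{\rho\text{ not short}}V(D\rho,L_\rho)
\]
and $\dim L_{(u,v)}=\dim\gr_{u,v}V$ for every short route $(u,v)$. Up to isomorphism, exactly one family $(L_\rho)$ satisfies these conditions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM}
V.~Bekkert and H.~A. Merklen.
Indecomposables in derived categories of gentle algebras.
\emph{Algebr. Represent. Theory}, 6(3):285--302, 2003.

\bibitem{Ben}
R.~Bennett-Tennenhaus.
Functorial filtrations for homotopy categories of some generalisations of gentle algebras.
arXiv:1608.08514.

\bibitem{BGO}
M.~Booth, I.~Goodbody and S.~Opper.
Reflexive dg categories in algebra and topology.
arXiv:2506.11213.

\bibitem{BT}
R.~Bott and L.~W. Tu.
\emph{Differential forms in algebraic topology}.
Graduate Texts in Mathematics 82, Springer, 1982.

\bibitem{BD}
I.~Burban and Y.~Drozd.
On the derived categories of gentle and skew-gentle algebras: homological algebra and matrix problems.
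arXiv:1706.08358.

\bibitem{CPS}
\.I.~\c{C}anak\c{c}\i, D.~Pauksztello and S.~Schroll.
On extensions for gentle algebras.
arXiv:1707.06934.

\bibitem{Ef}
A.~I. Efimov.
Formal completion of a category along a subcategory.
arXiv:1006.4721.

\bibitem{GP}
I.~M. Gelfand and V.~A. Ponomarev.
Indecomposable representations of the Lorentz group.
\emph{Uspehi Mat. Nauk}, 23(2):3--60, 1968.

\bibitem{HKK}
F.~Haiden, L.~Katzarkov and M.~Kontsevich.
Flat surfaces and stability structures.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 126:247--318, 2017.

\bibitem{HRW}
J.~Hanselman, J.~Rasmussen and L.~Watson.
Bordered Floer homology for manifolds with torus boundary via immersed curves.
arXiv:1604.03466.

\bibitem{KWZ}
A.~Kotelskiy, L.~Watson and C.~Zibrowius.
Immersed curves in Khovanov homology.
arXiv:1910.14584.

\bibitem{MW}
B.~Moonen and T.~Wedhorn.
Discrete invariants of varieties in positive characteristic.
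\emph{Int. Math. Res. Not.}, 2004(72):3855--3903.

\bibitem{OPS}
S.~Opper, P.-G. Plamondon and S.~Schroll.
A geometric model for the derived category of gentle algebras.
arXiv:1801.09659 (revised version treating graded algebras).

\bibitem{PPP}
Y.~Palu, V.~Pilaud and P.-G. Plamondon.
Non-kissing complexes and tau-tilting for gentle algebras.
\emph{Mem. Amer. Math. Soc.}, 274(1343), 2021.

\bibitem{PWZ}
R.~Pink, T.~Wedhorn and P.~Ziegler.
Algebraic zip data.
\emph{Doc. Math.}, 16:253--300, 2011.

\bibitem{QZZ}
Y.~Qiu, C.~Zhang and Y.~Zhou.
Two geometric models for graded skew-gentle algebras.
arXiv:2212.10369.

\bibitem{Sch15}
S.~Schroll.
Trivial extensions of gentle algebras and Brauer graph algebras.
\emph{J. Algebra}, 444:183--200, 2015.

\bibitem{Sch26}
S.~Schroll.
On geometric models in representation theory.
arXiv:2601.14396.

\end{thebibliography}

\end{document}
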